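\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{\bf NC Algorithms for Stable Roommates with Few Deletions\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an arbitrary, not necessarily bipartite, graph on $n$ vertices in which every vertex ranks its incident edges. For every $\eps>0$ we give deterministic algorithms that run in $\poly(\log n,1/\eps)$ time on polynomially many processors and find a vertex set $X$ together with:
\begin{itemize}
\item a stable half-matching (Tan's stable partition) of $G-X$, where $|X|\le\eps n$,
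\item a stable matching of $G-X$, where $|X|$ exceeds the minimum possible by at most $\eps n$,
\item the greedy matching of $G-X$ for any given order of the edges, where $|X|\le\eps n$.
\end{itemize}
The solutions are exact in $G-X$, and there is no restriction on the degrees. For $\eps=0$ these tasks are hard for the class CC, which is believed not to be contained in NC. The algorithms shorten the preference lists until the graph becomes first sparse, then nearly bipartite, and finally trivial.
\end{abstract}

\section{Introduction}
We study deterministic parallel algorithms for matchings in non-bipartite graphs. Sankowski~\cite{San} and Anari and Vazirani~\cite{AV} showed that minimum weight perfect matchings in planar graphs can be found in NC. Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT} did the same for all bipartite graphs. These results restrict the graph, and they also require polynomially bounded weights.

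The main goal of this line of work is an NC algorithm for maximum matching in general graphs. We do not reach that goal, and the problem is left open. Our results concern general graphs with priorities that polynomial weights cannot express.

The simplest example is a set of weights in which each weight exceeds the sum of all smaller ones. The maximum weight matching is then the {\em greedy matching}, obtained by scanning the edges from the heaviest to the lightest. Computing it is complete for the class CC of problems reducible to comparator circuits~\cite{MS,CFL}. More generally, each vertex may have its own ranking of its edges. A matching $M$ is {\em stable} if every edge outside $M$ has an endpoint that prefers its own edge of $M$. This is the {\em stable roommates} problem of Gale and Shapley~\cite{GS}. A non-bipartite graph need not have a stable matching. However, Tan~\cite{Tan91} proved that it always has a {\em stable half-matching}, in which some odd cycles may be taken with value $\frac12$. We show that this object can be computed in NC once a small fraction of the vertices is set aside.

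\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ with preferences and $\eps\in(0,1]$, one can find a set $X$ of at most $\eps n$ vertices and a stable half-matching $h$ of $G-X$, deterministically, in $\poly(\log n,1/\eps)$ time on $\poly(n)$ processors. The set of vertices covered by $h$ differs in at most $\eps n$ vertices from the set covered by any stable half-matching of $G$.
\end{theorem}

Let $\opt(G)$ be the least number of vertices whose deletion leaves a graph with a stable matching. In Section~\ref{sec:deletion} we derive an algorithm that deletes at most $\opt(G)+\eps n$ vertices and finds a stable matching of the rest. Section~\ref{sec:greedy} treats greedy matchings. It also explains why the error is measured by deleted vertices: finding a matching that merely shares most of its edges with the exact solution is already CC-hard.

\paragraph*{Related Work}
Irving~\cite{Irv} gave a polynomial time algorithm for stable roommates. For stable matching with $m$ acceptable pairs, Feder, Megiddo and Plotkin~\cite{FMP} obtained $\tilde O(\sqrt m)$ parallel time by an interior point method. For maximum matching in general graphs, Svensson and Tarnawski~\cite{ST} gave a quasi-NC algorithm.

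Fast approximations have been studied mostly for bipartite graphs, with the error measured by the number of edges that violate stability. Flor\'een, Kaski, Polishchuk and Suomela~\cite{FKPS} leave $\eps|M|$ such edges in time polynomial in $1/\eps$ and the maximum degree. Ostrovsky and Rosenbaum~\cite{OR}, and recently Chang and Chatterjee~\cite{CC}, handle arbitrary degrees and leave $\eps m$ such edges. In a dense graph $\eps m$ edges can contain a perfect matching, whereas in our results all violations are covered by the set $X$. We know of no published algorithm with this guarantee for non-bipartite graphs.

Several of our tools are known. The linear program in Section~\ref{sec:prelim}, and the self-duality expressed by Lemma~\ref{lem:identity}, come from Roth, Rothblum and Vande Vate~\cite{RRV} and Abeledo and Rothblum~\cite{AR}. Linear programming was first applied to parallel stable matching in~\cite{FMP}. Shortening the lists is the basic operation of Irving's algorithm. The thresholds in Section~\ref{sec:main} are a robust form of the rounding of Teo and Sethuraman~\cite{TS}. The clustering in Appendix~\ref{app:cluster} is due to Rozho\v n and Ghaffari~\cite{RG}. The steps that deal with odd cycles, in Sections~\ref{sec:sparse} and~\ref{sec:near}, are the main contribution.

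\section{Preliminaries}\label{sec:prelim}
An {\em instance} is a simple graph in which each vertex $v$ has a strict order $\succ_v$ on its incident edges, called its {\em list}. Here $e\succ_v f$ means that $v$ prefers $e$. Subgraphs inherit these orders. The input is $G=(V,E)$, with $n=|V|\ge2$, and we put $b=\lceil\log_2n\rceil$. For a nonnegative vector $z$ on the edges of an instance, and an edge $e=uv$, let
\[
|z|=\sum_f z_f,\qquad d_v(z)=\sum_{f\ni v}z_f,\qquad
a_v(z,e)=\sum_{f\succ_v e}z_f,\qquad D_e(z)=z_e+a_u(z,e)+a_v(z,e).
\]

A {\em stable half-matching} is a vector $h$ with values in $\{0,\frac12,1\}$ such that:
\begin{itemize}
\item $d_v(h)\le1$ for all $v$, and the edges of value $\frac12$ form vertex disjoint odd cycles,
\item every edge $e$ is {\em dominated} at some endpoint $v$, i.e., $h_e+a_v(h,e)=1$.
\end{itemize}
It follows that $D_e(h)\ge1$ for all $e$ and $d_v(h)\in\{0,1\}$ for all $v$. The set of {\em covered} vertices, those with $d_v(h)=1$, is denoted by $S(h)$. Thus $|S(h)|=2|h|$. A stable half-matching without odd cycles is a stable matching.

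\begin{theorem}[Tan~\cite{Tan90,Tan91}, Tan and Hsueh~\cite{TH}]\label{thm:tan}
Every instance $H$ has a stable half-matching, and one can be found in polynomial time. Each of them has exactly $\opt(H)$ odd cycles.
\end{theorem}

Most of our estimates come from the following identity.

\begin{lemma}\label{lem:identity}
For all vectors $y,z$ we have
$\sum_e y_eD_e(z)+\sum_e z_eD_e(y)=\sum_v d_v(y)d_v(z)$.
\end{lemma}
\begin{proof}
Split the pairs of edges at $v$ according to their order. This gives
\[
d_v(y)d_v(z)=\sum_{e\ni v}\bigl(y_ez_e+y_ea_v(z,e)+z_ea_v(y,e)\bigr).
\]
Now sum over $v$.
\end{proof}

A vector $z\ge0$ is {\em $\delta$-stable} if
\[
d_v(z)\le1+\delta\quad\text{for all vertices }v,\qquad\qquad D_e(z)\ge1\quad\text{for all edges }e.
\]
Every stable half-matching is $0$-stable.

\paragraph*{Basic NC Algorithms}
We use integer matrix products, connected components, shortest path distances, and maximal independent sets~\cite{Lub}. We also use the deterministic algorithm of Young~\cite{You} for mixed packing and covering. Its input consists of nonnegative matrices $P,C$ and vectors $p,q$ of total size $N$. In $\poly(\log N,1/\delta)$ time on $\poly(N)$ processors it either finds $x\ge0$ with $Px\le(1+\delta)p$ and $Cx\ge q$, or correctly reports that no $x\ge0$ satisfies $Px\le p$ and $Cx\ge q$.

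\begin{corollary}\label{cor:lp}
Let $c$ be a linear function on the edges of an instance, with integer coefficients in $[0,2n]$. In $\poly(\log n,1/\delta)$ time we can find a $\delta$-stable vector $z$ such that $c(z)\ge c(h)$ for every stable half-matching $h$.
\end{corollary}
\begin{proof}
For each $t\in\{0,\frac12,1,\dots,n^2\}$, in parallel, run Young's algorithm on the constraints $d_v(z)\le1$, $D_e(z)\ge1$ and $c(z)\ge t$. Return the solution found for the largest $t$. Each value $c(h)$ is one of these targets, and its system is feasible.
\end{proof}

\section{The High Level Idea: Truncations and Losses}
The algorithm changes the instance in one way only. In a {\em truncation} of $H$, some vertices {\em reject} a nonempty final segment of their lists. All rejected edges are deleted, which gives an instance $H'$ on the same vertices. To {\em remove} a vertex means to let it reject its whole list. Vectors on $H'$ are extended to $H$ by zeros. A rejection is harmless if the rejecting vertex stays covered, and the next lemma bounds the effect of the other rejections.

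\begin{lemma}\label{lem:one}
Let $H'$ be a truncation of $H$, and let $h,h'$ be stable half-matchings of $H,H'$. Let $U$ be the set of rejecting vertices outside $S(h')$. Then $D_e(h')\ge1$ for every edge $e$ of $H$ that is not rejected by a vertex of $U$. Moreover, $|S(h)\oplus S(h')|\le2|U|$.
\end{lemma}
\begin{proof}
The first claim is clear for edges of $H'$. If $e$ is rejected by $v\in S(h')$, then $v$ prefers all its remaining edges to $e$, so $a_v(h',e)=1$. The edges meeting $U$ have total $h$-value at most $|U|$. Hence Lemma~\ref{lem:identity} gives
\[
|S(h)\cap S(h')|\ \ge\ |h|-|U|+|h'|\ =\ \tfrac12\bigl(|S(h)|+|S(h')|\bigr)-|U|,
\]
which is the second claim.
\end{proof}

Taking $H'=H$ shows the known fact that all stable half-matchings of $H$ cover the same set. We denote this set by $S(H)$. It is determined separately in each component. The {\em loss} of a truncation is the number $|U|$ of rejecting vertices outside $S(H')$. Removing $k$ vertices has loss at most $k$. Losses appear only in the analysis, and they accumulate additively.

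\begin{lemma}\label{lem:chain}
Let $G=H_0,H_1,\dots,H_T$ be a sequence of truncations of total loss $\Lambda$, and let $h$ be a stable half-matching of $H_T$. Let $X$ be the set of vertices outside $S(h)$ that rejected in some step. Then $h$ is a stable half-matching of $G-X$. Moreover, $|X|\le3\Lambda$ and $|S(h)\oplus S(G)|\le2\Lambda$.
\end{lemma}
\begin{proof}
The vector $h$ is zero on the edges meeting $X$. Consider an edge $e$ of $G-X$ that is not in $H_T$. It was rejected by a vertex $v\notin X$. This vertex is covered and prefers all its edges in $H_T$ to $e$, so $e$ is dominated at $v$.

By Lemma~\ref{lem:one} we have $\sum_t|S(H_t)\oplus S(H_{t+1})|\le2\Lambda$. A vertex of $X$ is either counted in the loss of a step in which it rejected, or it is covered after that step and ceases to be covered later. Thus $|X|\le\Lambda+2\Lambda$.
\end{proof}

We cannot compute $S(H)$, but any $\delta$-stable vector nearly determines it.

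\begin{lemma}\label{lem:close}
Let $z$ be $\delta$-stable in $H$, let $h$ be a stable half-matching of $H$, and put $S=S(H)$. Then
\[
\sum_{v\in S}\bigl(1+\delta-d_v(z)\bigr)+\sum_{v\notin S}d_v(z)+2\sum_eh_e\bigl(D_e(z)-1\bigr)\le\delta n,
\]
and all the terms on the left are nonnegative. In particular, $|z|\le|S|/2+\delta n$.
\end{lemma}
\begin{proof}
Put $\sigma=\sum_eh_e(D_e(z)-1)$. Lemma~\ref{lem:identity} gives $\sum_{v\in S}d_v(z)\ge|h|+\sigma+|z|$. Multiply this by two and substitute $2|h|=|S|$ and $2|z|=\sum_vd_v(z)$. We obtain
\[
\sum_{v\in S}\bigl(d_v(z)-1\bigr)\ge2\sigma+\sum_{v\notin S}d_v(z),
\]
which is the displayed bound with $\delta|S|$ on the right. Finally, $2|z|\le(1+\delta)|S|+\delta n$.
\end{proof}

Such a vector also tells us where the lists can be cut. Let $\lambda:V\to[0,1]$ satisfy $\lambda_u+\lambda_v=1$ for every edge $uv$, and let $\omega>0$. To {\em trim} $H$ by $(z,\lambda,\omega)$ means that each vertex $v$ rejects all its edges $e$ with $a_v(z,e)\ge\lambda_v+\omega$. These edges form a final segment of its list.

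\begin{lemma}\label{lem:trim}
If $z$ is $\delta$-stable and $\delta\le\omega/2$, then trimming by $(z,\lambda,\omega)$ has loss at most $2\delta n/\omega$.
\end{lemma}
\begin{proof}
Let $h'$ be a stable half-matching of the trimmed instance, let $S'=S(h')$, and let $U$ be the set of rejecting vertices outside $S'$. Write $d_v=d_v(z)$. The edges rejected by $v\in U$ have total $z$-value at most $d_v-\lambda_v-\omega$. By Lemmas~\ref{lem:identity} and~\ref{lem:one},
\[
\sum_{v\in S'}d_v\ \ge\ |h'|+|z|-\sum_{v\in U}(d_v-\lambda_v-\omega).
\]
The condition on $\lambda$ implies $|h'|=\sum_{v\in S'}\lambda_v$ and $|z|=\sum_v(1-\lambda_v)d_v$. Substitute these, and drop the nonnegative terms of the vertices outside $S'\cup U$. We get
\[
\delta n\ \ge\ \sum_{v\in S'}\lambda_v(d_v-1)\ \ge\ \sum_{v\in U}\bigl(\omega-\lambda_v(d_v-1)\bigr)\ \ge\ |U|(\omega-\delta).\qedhere
\]
\end{proof}

In a bipartite graph we may take $\lambda=\tau$ on one side and $\lambda=1-\tau$ on the other, and a good choice of $\tau$ deletes most of the edges. In a connected non-bipartite graph the only choice is $\lambda\equiv\frac12$. Trimming may then delete nothing, because $z$ can put value $\frac12$ on the first and the last edge of every list. The algorithm overcomes this in four steps.
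\begin{enumerate}
\item While the graph is dense, we force the centers of many disjoint stars to reject. If a center ends up uncovered, then all its leaves lose a constant fraction of their lists. This cannot happen often, so the loss is small (Section~\ref{sec:sparse}).
\item In the resulting sparse graph we choose $z$ to maximize a suitable linear function. Either trimming makes progress, or few vertices meet all odd cycles that are not whole components (Section~\ref{sec:near}).
\item We remove few vertices so that each component is bipartite or a short cycle (Section~\ref{sec:odd}).
\item One more trimming reduces the bipartite part almost to a matching (Section~\ref{sec:main}).
\end{enumerate}
We may assume that $\eps\ge\frac1{2n}$, since every $\eps<\frac1n$ requires $X=\emptyset$. The parameters are
\[
\eta=\frac1{\lceil33/\eps\rceil},\quad K=\frac{7b}\eta,\quad \Delta=\frac{64Kb}\eta,\quad
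\rho=b\Bigl(\frac{b^2}\eta+1\Bigr),\quad \ell=2\rho+1,\quad \gamma=\frac\eta{64\Delta\ell^2b}.
\]
All of them and their inverses are bounded by $\poly(\log n,1/\eps)$. From now on $H$ denotes the current instance, $m$ its number of edges, and $\deg$ the degree in $H$.

\section{Making the Graph Sparse}\label{sec:sparse}
The {\em tail} of a vertex $v$ consists of the last $\lfloor\deg(v)/8\rfloor$ edges on its list. An edge is {\em good} if it lies in the tail of neither endpoint. A {\em star} is a set of $K$ good edges with a common endpoint, called its center. The other $K$ endpoints are its leaves.

\begin{lemma}\label{lem:stars}
If $m\ge32Kbn$, then we can find in NC a family of vertex disjoint stars such that the tails of their centers together contain at least $m/(256bK^2)$ distinct edges.
\end{lemma}
\begin{proof}
At least $3m/4$ edges are good. At most $8Kbn\le m/4$ edges have both endpoints of degree below $16Kb$. Assign each of the other good edges to an endpoint of larger degree, breaking ties arbitrarily. At least $m/2$ edges are assigned. So for some power of two $q>8Kb$, at least $m/(2b)$ edges are assigned to vertices with degree in $[q,2q)$.

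Split the edges assigned to each such vertex into stars, discarding fewer than $K$ of them. There are at most $2m/q$ such vertices, so at most $m/(4b)$ edges are discarded. We obtain at least $m/(4bK)$ edge disjoint stars. All their vertices have degree below $2q$. Thus each star shares a vertex with at most $2q(K+1)\le4qK$ stars, itself included.

Take a maximal independent set in the intersection graph of the stars. It has at least $m/(16bK^2q)$ members. The tail of each center has at least $q/8$ edges, and an edge lies in at most two tails.
\end{proof}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\While{$m\ge32Kbn$}
\State Find vertex disjoint stars using Lemma~\ref{lem:stars}.
\State Let every center reject its tail.\label{line:force}
\State Compute a $\delta$-stable vector $z$ of the new instance, where $\delta=\eta/(6144b^2K^2)$.
\State Trim by $(z,\frac12,\frac14)$.\label{line:trim}
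\EndWhile
\State Remove all vertices of degree greater than $\Delta$.
\end{algorithmic}
\caption{Reduces the maximum degree to $\Delta$.}\label{alg:sparse}
\end{algorithm}

\begin{lemma}\label{lem:sparse}
Algorithm~\ref{alg:sparse} makes at most $512b^2K^2$ iterations and has total loss at most $3\eta n$.
\end{lemma}
\begin{proof}
Each iteration multiplies $m$ by at most $1-1/(256bK^2)$, and initially $\ln m\le2b$. This bounds the number of iterations.

Consider one iteration. By Lemma~\ref{lem:trim}, the loss of line~\ref{line:trim} is at most $8\delta n$. The loss of line~\ref{line:force} is the number of centers that are uncovered in the instance it produces. Call a center $w$ {\em starved} if $d_w(z)\le\frac14$. By Lemma~\ref{lem:close}, at most $4\delta n$ uncovered centers are not starved. So the iteration loses at most $12\delta n$ plus the number of starved centers. The terms $12\delta n$ sum to at most $\eta n$ over all iterations.

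Let $w$ be starved and let $f=wv$ be an edge of its star. Since $f$ is good, it survives line~\ref{line:force}. From $D_f(z)\ge1$ we get $a_v(z,f)\ge1-d_w(z)\ge\frac34$. Hence in line~\ref{line:trim} the leaf $v$ rejects $f$ and all the edges after it. As $f$ was not in the tail of $v$, this iteration reduces the degree of $v$ to less than $\frac78$ of its previous value. Such a reduction can happen to a fixed vertex at most $1+\log_{8/7}n\le7b$ times.

The stars of one iteration are disjoint, so every starved center accounts for $K$ separate reductions. Therefore the whole algorithm has at most $7bn/K=\eta n$ starved centers. The last line removes at most $2m/\Delta\le\eta n$ vertices.
\end{proof}

\section{Making the Graph Nearly Bipartite}\label{sec:near}
From now on the maximum degree is at most $\Delta$. If $e$ is the last edge on the list of $v$, we write $\alpha_v(z)=a_v(z,e)$. For an isolated vertex we put $\alpha_v(z)=0$. Define
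\[
c(z)=\sum_v\deg(v)\,\alpha_v(z)=\sum_{uv\in E(H)}\bigl(\alpha_u(z)+\alpha_v(z)\bigr).
\]
This is a linear function with integer coefficients in $[0,2n]$. The reason for this choice is that, for a stable half-matching $h$, the vector $\alpha(h)$ is essentially a fractional vertex cover. If $c(h)$ is small, then most edges are covered tightly, and a tight odd cycle forces the value $\frac12$ on all its vertices.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Loop
\State Compute $z$ by Corollary~\ref{cor:lp} for the current function $c$, with $\delta=\eta\gamma^2/(2\Delta)$.
\State Let $N=\{v:\alpha_v(z)\ge\frac12+\gamma\}$.
\If{$|N|<\gamma n$} stop.
\EndIf
\State Trim by $(z,\frac12,\gamma)$.
\EndLoop
\end{algorithmic}
\caption{Trims the instance until few vertices meet its odd cycles.}\label{alg:near}
\end{algorithm}

\begin{lemma}\label{lem:near}
Algorithm~\ref{alg:near} trims at most $\Delta/\gamma$ times and has total loss at most $\eta n$. When it stops, there exists a set $Y$ of at most $16\gamma\Delta n$ vertices that meets every odd cycle of $H$ which is not a component of $H$.
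\end{lemma}
\begin{proof}
In a trimming, every vertex of $N$ rejects its last edge, so at least $\gamma n/2$ edges are deleted. Initially there are at most $\Delta n/2$ edges. By Lemma~\ref{lem:trim} the total loss is at most $(\Delta/\gamma)\cdot2\delta n/\gamma=\eta n$.

Let $z$ be the last vector computed, and let $h$ be a stable half-matching of the final instance. Let $B$ be the set of edges that have $h$-value $1$ and are last on the lists of both endpoints. Write $V(B)$ for the set of their endpoints. For $e=uv$ put $s_e=\alpha_u(h)+\alpha_v(h)$, which is a multiple of $\frac12$. There are three cases.
\begin{itemize}
\item If $h_e=0$, then the endpoint at which $e$ is dominated has $\alpha$-value $1$.
\item If $h_e=\frac12$, then both endpoints have $\alpha$-value at least $\frac12$.
\item If $h_e=1$, then an endpoint has $\alpha$-value $0$ when $e$ is last on its list, and $1$ otherwise.
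\end{itemize}
Thus $s_e=0$ for $e\in B$ and $s_e\ge1$ for all other edges. If $t$ is the number of edges with $s_e>1$, then
\begin{equation}\label{eq:lower}
c(h)\ge m-|B|+t/2 .
\end{equation}

Next we bound $c(z)$ from above. For $e=uv\in B$ we have $D_e(z)=\alpha_u(z)+d_v(z)$, and symmetrically with $u$ and $v$ exchanged. Summing over $B$ and using Lemma~\ref{lem:close} gives
\[
\sum_{v\in V(B)}\alpha_v(z)=2\sum_{e\in B}\bigl(D_e(z)-1\bigr)+\sum_{v\in V(B)}\bigl(1-d_v(z)\bigr)\le\delta n .
\]
Put $r=\sum_{v\in V(B)}(\deg(v)-1)$. Then $\frac12\sum_{v\notin V(B)}\deg(v)=m-|B|-r/2$. We have $\alpha_v(z)<\frac12+\gamma$ outside $N$ and $\alpha_v(z)\le2$ on $N$. Therefore
\begin{equation}\label{eq:upper}
c(z)\le m-|B|-r/2+\gamma\Delta n+2\Delta|N|+\delta\Delta n\le m-|B|-r/2+4\gamma\Delta n .
\end{equation}
Since $c(z)\ge c(h)$, inequalities \eqref{eq:lower} and \eqref{eq:upper} give $t+r\le8\gamma\Delta n$.

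Call an edge {\em exceptional} if $s_e>1$, or if it meets $V(B)$ without belonging to $B$. There are at most $t+r$ such edges. Let $Y$ be the set of their endpoints, and let $Q$ be an odd cycle that avoids $Y$. No vertex of $Q$ lies in $V(B)$, because such a vertex would be incident to an edge of $Q$ outside $B$, which is exceptional. Hence $s_e=1$ for every edge $e$ that meets $Q$.

As $Q$ is odd, all its vertices have $\alpha_v(h)=\frac12$. So every edge $e$ that meets $Q$ has $\alpha$-value $\frac12$ at both ends. By the first case above, $h_e>0$. A vertex is incident to at most two such edges, so $Q$ is a component of $H$.
\end{proof}

\section{Removing the Odd Cycles}\label{sec:odd}
The set $Y$ is not known to the algorithm. Its existence is nevertheless enough to destroy all short odd cycles by a greedy rule. The long ones are handled by the following lemma, which is proved in Appendix~\ref{app:cluster}.

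\begin{lemma}[based on~\cite{RG}]\label{lem:cluster}
Let $J$ be a graph with at most $n$ vertices. In $\poly(\log n,1/\eta)$ time we can delete at most $\eta n$ vertices and find, for each remaining component, a vertex whose distance in $J$ to every vertex of that component is at most $\rho$.
\end{lemma}

In the algorithm below, a closed walk has a marked starting vertex and a direction. We put $y=16\gamma\Delta n$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Set aside the components that are cycles of length at most $\ell$. Let $J$ be the rest of $H$.
\While{$J$ has a closed walk of length $\ell$}
\State For all $v$, compute the number $W_v$ of such walks starting at $v$. Let $W=\sum_vW_v$.
\State Remove all vertices with $W_v\ge W/(2y\ell)$.
\EndWhile
\State Remove the vertices deleted by Lemma~\ref{lem:cluster} applied to $J$.
\end{algorithmic}
\caption{Makes every component bipartite or a short cycle.}\label{alg:odd}
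\end{algorithm}

\begin{lemma}\label{lem:odd}
Algorithm~\ref{alg:odd} makes at most $2\ell b$ iterations and has total loss at most $2\eta n$. At its end $J$ is bipartite, and a bipartition can be found in NC.
\end{lemma}
\begin{proof}
The numbers $W_v$ are the diagonal entries of the $\ell$-th power of the adjacency matrix. Since $\ell$ is odd, a closed walk of length $\ell$ in $J$ contains an odd cycle of length at most $\ell$. This cycle was not set aside, so it meets the set $Y$ of Lemma~\ref{lem:near}.

At most $\ell W_v$ of the walks visit a given vertex $v$. A walk that survives an iteration visits a surviving vertex of $Y$. So at most $|Y|\cdot\ell\cdot W/(2y\ell)\le W/2$ walks survive. Initially $W\le n^\ell$, hence there are at most $\ell b+1\le2\ell b$ iterations. Each removes at most $2y\ell$ vertices, which gives $4y\ell^2b=\eta n$ in total. The last line removes at most $\eta n$ more.

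After the loop, $J$ has no odd closed walk of length at most $\ell$, because a shorter one could be padded by going back and forth along an edge. In each final component, color the vertices by the parity of their distance from the vertex given by Lemma~\ref{lem:cluster}. Distances are measured before the last line. The ends of a monochromatic edge would have equal distances, and this would give an odd closed walk of length at most $2\rho+1=\ell$.
\end{proof}

\section{The Main Routine}\label{sec:main}
We can now put the pieces together. Let $\omega=\eta/(3\Delta)$, and note that $1/\omega$ is an integer. Given a bipartition of $J$, let $\lambda^\tau$ be equal to $\tau$ on the left side and to $1-\tau$ on the right side.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Run Algorithms~\ref{alg:sparse}, \ref{alg:near} and~\ref{alg:odd}, in this order.
\State Compute a $\delta$-stable vector $z$ of the bipartite part $J$, where $\delta=\eta\omega/2$.
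\State Trim $J$ by $(z,\lambda^\tau,\omega)$, for the $\tau\in\{\omega,2\omega,\dots,1\}$ that leaves the fewest edges.\label{line:tau}
\State Remove all vertices of $J$ of degree at least $2$.\label{line:two}
\State Set $h_e=1$ for every remaining edge $e$ of $J$.
\ForAll{cycles set aside by Algorithm~\ref{alg:odd}}\Comment{In parallel}
\State Extend $h$ by a stable half-matching of the cycle, using Theorem~\ref{thm:tan}.
\EndFor
\State Return $h$ and the set $X$ of uncovered vertices that rejected at some point.
\end{algorithmic}
\caption{Finds a set $X$ and a stable half-matching of $G-X$.}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:bip}
Lines~\ref{line:tau} and~\ref{line:two} of Algorithm~\ref{alg:main} have total loss at most $5\eta n$.
\end{lemma}
\begin{proof}
Let $J'$ be the result of line~\ref{line:tau}. By Lemma~\ref{lem:trim} this line has loss at most $\eta n$. An edge $e=uv$ with $u$ on the left survives the trimming for $\tau$ only if
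\[
a_u(z,e)-\omega<\tau<1-a_v(z,e)+\omega .
\]
Since $D_e(z)\ge1$, this interval has length at most $z_e+2\omega$. So $e$ survives for at most a $z_e+3\omega$ fraction of the values of $\tau$. By averaging and Lemma~\ref{lem:close},
\[
|E(J')|\le|z|+3\omega\cdot\Delta n/2\le|S(J)|/2+\delta n+\eta n/2\le|S(J)|/2+\eta n .
\]
The instance $J'$ is bipartite, so its stable half-matching is a matching. By Lemma~\ref{lem:one} this matching has at least $|S(J)|/2-\eta n$ edges. Thus at most $2\eta n$ edges of $J'$ lie outside it. Every vertex of degree at least $2$ is incident to such an edge, so line~\ref{line:two} removes at most $4\eta n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After line~\ref{line:two} the edges of $J$ are disjoint. Hence $h$ is a stable half-matching of the final instance. By Lemmas~\ref{lem:sparse}, \ref{lem:near}, \ref{lem:odd} and~\ref{lem:bip}, the total loss is at most $(3+1+2+5)\eta n=11\eta n$. Lemma~\ref{lem:chain} shows that $h$ is a stable half-matching of $G-X$, that $|X|\le33\eta n\le\eps n$, and that $|S(h)\oplus S(G)|\le\eps n$.

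Every loop makes $\poly(\log n,1/\eps)$ iterations. An iteration consists of basic NC operations and at most one call to Corollary~\ref{cor:lp}, with $1/\delta\le\poly(\log n,1/\eps)$. The walk counts have $O(\ell b)$ bits. Finally, each cycle that was set aside is solved sequentially in $\poly(\ell)$ time.
\end{proof}

\section{Minimum Deletion for Stable Roommates}\label{sec:deletion}
To obtain an integral matching we delete one more vertex from each odd cycle, as in~\cite{Tan90}.

\begin{corollary}
In $\poly(\log n,1/\eps)$ time on $\poly(n)$ processors we can find a set $X'$ with $|X'|\le\opt(G)+\eps n$ and a stable matching of $G-X'$. In particular, $|X'|\le\eps n$ whenever $G$ has a stable matching.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$ to get $X$ and $h$. Let $X'$ consist of $X$ and one vertex of each odd cycle of $h$. Let $M$ consist of the edges of value $1$ and a perfect matching of the path that remains from each cycle.

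Consider an edge $e\notin M$ of $G-X'$. It is dominated by $h$ at some endpoint $v$. So $v$ is covered, and each edge at $v$ of positive value is equal to $e$ or preferred to $e$. One of these edges belongs to $M$. Thus $M$ is stable.

By Theorem~\ref{thm:tan} we have $|X'|=|X|+\opt(G-X)$. Take a set $Z$ of size $\opt(G)$ and a stable matching of $G-Z$. Deleting $X$ and the partners of its vertices keeps this matching stable. Therefore $\opt(G-X)\le\opt(G)+|X|$, and $|X'|\le\opt(G)+2|X|$.
\end{proof}

\section{Greedy Matching}\label{sec:greedy}
Suppose that a single linear order on $E$ is given, and let every vertex use it as its preference.

\begin{corollary}\label{cor:greedy}
For any order of the edges of $G$ we can find, in $\poly(\log n,1/\eps)$ time on $\poly(n)$ processors, a set $X$ of at most $\eps n$ vertices and the greedy matching of $G-X$. If the order is given by positive weights, each larger than the sum of all smaller ones, then this is the maximum weight matching of $G-X$.
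\end{corollary}
\begin{proof}
The half-matching from Theorem~\ref{thm:main} has no odd cycle, since the first edge of such a cycle would be dominated at neither endpoint. So it is a stable matching of $G-X$. The first edge of a graph belongs to every stable matching. By induction, the greedy matching is the only stable one. For the stated weights, comparing the weights of two matchings is the same as comparing them lexicographically.
\end{proof}

It is CC-complete to decide whether the greedy matching covers a given vertex $t$~\cite{CFL}. This limits possible improvements in two ways. First, the choice $\eps<1/n$ gives the exact solution. So a running time of $(1/\eps)^{o(1)}\,\poly(\log n)$ would solve all of CC in subpolynomial parallel time. Second, we cannot expect the output to be close to the greedy matching of $G$ itself.

\begin{lemma}
If some NC algorithm finds a matching that differs from the greedy one in at most $n/8$ edges, then $\mathrm{CC}\subseteq\mathrm{NC}$.
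\end{lemma}
\begin{proof}
Given a graph on $k$ vertices and its vertex $t$, attach at $t$ a path with $k$ new vertices. Order the edges of this path starting from $t$, after all the old edges. The greedy matching takes the even edges of the path if $t$ was covered in the old graph, and the odd edges otherwise. These two outcomes differ on all $k$ edges of the path. The allowed error is $2k/8<k/2$, so the output tells them apart.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:cluster}}\label{app:cluster}
We recall the procedure of~\cite{RG} with the parameters that we need. Every vertex has a {\em label}, which is initially its own $b$-bit identifier. A {\em class} is the set of undeleted vertices with a given label. There are $b$ phases, and before phase $i$ adjacent undeleted vertices have labels that agree in the first $i-1$ bits.

In phase $i$, a vertex is {\em blue} if bit $i$ of its label is $0$, and {\em red} otherwise. The phase has $b^2/\eta+1$ steps. In each step, every red vertex that has a blue neighbor proposes to the class of one such neighbor. A blue class of size $s$ that receives more than $\eta s/b$ proposals accepts them all, and the proposers take its label. Otherwise its proposers are deleted.

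Suppose that a blue class does not accept in some step. Each of its red neighbors has proposed somewhere, and so has become blue or has been deleted. No vertex becomes red during a phase. Hence this class has no red neighbors for the rest of the phase, and it causes deletions at most once. Blue classes are disjoint and do not shrink, so a phase deletes at most $\eta n/b$ vertices.

Each acceptance multiplies the size of a class by more than $1+\eta/b$, and $(1+\eta/b)^{b^2/\eta}\ge2^b\ge n$. Thus every blue class fails to accept in some step, and at the end of the phase no edge joins the two colors. Relabeling does not change the first $i-1$ bits of a label, so the invariant holds for phase $i+1$.

After all phases at most $\eta n$ vertices are deleted, and the label is constant on each remaining component. A vertex only ever takes a label from a neighbor. So after $j$ steps it is within distance $j$ in $J$ of the vertex whose identifier is its label. The total number of steps is $\rho$, and each step can be executed in NC. \qed

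\end{document}
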